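\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\vol}{\mathrm{vol}_{g_P}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\ld}{\underline{\delta}}
\newcommand{\ud}{\overline{\delta}}

\begin{document}

\title[A gradient flow for harmonic currents]{The dimension of harmonic currents via a leafwise gradient flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a holomorphic foliation of an algebraic surface, with hyperbolic singularities and no foliated cycle. Deroin, Dupont and Kleptsyn proved that the transversal measures of its harmonic current are exact dimensional, the dimension being the Furstenberg entropy divided by the modulus of the Lyapunov exponent. We give a short proof which uses no Brownian motion. It rests on one remark: the leafwise gradient flow of the logarithm of the density of the current preserves the harmonic measure. Birkhoff's theorem for this flow gives the formula, together with the negativity of the exponent.
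\end{abstract}

\maketitle
\tableofcontents

\part{Overview, statement and notations}

{\bf Overview.} Throughout, $S$ is a smooth complex projective surface and $\FF$ is a holomorphic foliation of $S$. We assume that its singularities are hyperbolic and that it has no foliated cycle, that is, no non zero directed positive closed current. Let $S^*$ be the regular part. The leaves are then hyperbolic Riemann surfaces, and we denote by $g_P$ their complete conformal metric of curvature $-1$. Up to a scalar, $\FF$ directs exactly one positive $dd^c$-closed current $T$, its \emph{harmonic current} \cite{FS10, DNS22}. We scale it so that $\mu := T\wedge \vol$ is a probability measure on $S^*$.

In a foliation box with coordinates $(z,t)$ and plaques $\{t = \mathrm{const}\}$, one has
\[ T = \int \tau(\cdot,t)\, [\D\times\{t\}]\; \nu(dt), \]
where $\nu$ is a Radon measure and the functions $\tau(\cdot,t)$ are positive and harmonic \cite[Proposition 2.3]{DNS12}. A holomorphic transversal $\Sigma$, locally a graph $z = z(t)$, thus carries the measure
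\[ T_{|\Sigma} := \tau(z(t),t)\,\nu(dt), \]
which does not depend on the box. We are concerned with the mass that it gives to small discs.

\vspace{0.2cm}

{\bf Entropy and Lyapunov exponent.} The operators $\nabla$, $\dive$, $\Delta$ and the norm $|\cdot|$ are taken along the leaves, with respect to $g_P$. As in \cite{DDK}, the \emph{dynamical entropy} and the \emph{Lyapunov exponent} are
\[ h_D := -\int \Delta \log\tau \, d\mu = \int |\nabla \log\tau|^2 \, d\mu \ , \qquad \lambda := \frac{T\cdot N_\FF}{T\cdot T_\FF} . \]
The two integrals agree because $\Delta\tau = 0$. Here $N_\FF$ and $T_\FF$ are the normal and tangent line bundles of $\FF$, and the product of $T$ with a line bundle is the value of $T$ on the curvature form of any smooth hermitian metric.

\vspace{0.2cm}

{\bf Result.} We give a new proof of the main theorem of \cite{DDK}.

\begin{mainthm}[Deroin--Dupont--Kleptsyn]\label{thm}
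Under the above assumptions, $\lambda<0$, and every holomorphic transversal $\Sigma$ which meets the support of $T$ satisfies
\[ \lim_{r\to 0} \frac{\log T_{|\Sigma}(\D_t(r))}{\log r} = \frac{h_D}{|\lambda|} \quad \text{for $T_{|\Sigma}$-almost every } t . \]
Consequently $T_{|\Sigma}$ has Hausdorff dimension $h_D/|\lambda|$.
\end{mainthm}

Harnack's inequality gives $h_D\leq 1$, see Lemma \ref{l: generic}. For a foliation of degree $d \geq 2$ on $\mathbb P^2$, where $\lambda = -\frac{d+2}{d-1}$, one recovers the upper bound $\frac{d-1}{d+2}$ of \cite{DDK}. We do not discuss the further results of that article on discrete holonomy pseudogroups.

\vspace{0.2cm}

{\bf Outline of the proof of Theorem \ref{thm}.} The leafwise vector field $X := \nabla\log\tau$ does not depend on the box, has norm at most $1$, and satisfies
\[ \dive(\tau X) = \Delta\tau = 0 . \]
So its flow is complete and \emph{preserves $\mu$}. This flow is the only dynamical system that we use.

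\vspace{0.2cm}

{\bf First step.} We cover a punctured neighbourhood of each singular point by homothetic copies of finitely many boxes. This controls the holonomy along paths of length at most $1$ (Lemma \ref{l: holonomy}), and we need no estimate along longer paths.

\vspace{0.2cm}

{\bf Second step.} The holonomy along the flow expands the transversal measures at the mean rate $\int |X|^2 d\mu = h_D$. An integration by parts shows that it expands lengths at the mean rate $-\lambda$ (Proposition \ref{p: means}).

\vspace{0.2cm}

{\bf Third step.} The lower and upper pointwise dimensions $\ld$, $\ud$ are constant on each leaf, hence almost everywhere. On almost every orbit, the rate for measures is the rate for lengths multiplied by $\ld$, and also by $\ud$ (Proposition \ref{p: orbit}). Integrating, we get
\[ -\lambda\,\ld = -\lambda\,\ud = h_D > 0 . \]
We therefore need neither the ergodicity of the flow nor the sign of $\lambda$.

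\vspace{0.2cm}

{\bf Notes and related results.}

The only earlier proof of Theorem \ref{thm} that we know is the one in \cite{DDK}, which takes place on the space of leafwise Brownian paths. Both proofs rely on the three results recalled in Section \ref{ss: quoted}. The flow of $X$ makes the following parts of \cite{DDK} unnecessary: the ergodicity of the path space, the tail estimate for Brownian motion, the limit theorem based on Dynkin's formula, the discretization and its natural extension. We also do without the projection and the product metric near the singular points, and without the inductive construction of holonomy maps for large times. The negativity of $\lambda$, due to Deroin--Kleptsyn \cite{DK} in the regular case and to Nguy\^en \cite{N2} in general, is an input in \cite{DDK} and a conclusion here.

We borrow from \cite{DDK} the metrics $m$ and $g_s$, the bound by $\rho$ for the length of a path, the gradient bound for $\log(g_s/g_P)$, and the control of Radon--Nikodym errors by Harnack's inequality and dominated convergence. The identity $2\pi\, T\cdot T_\FF=-1$, which we reprove, is in \cite{N2, DDK}.

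The telescoping argument of the third step is Ledrappier's \cite{L83}, and its error terms are treated as in Maker's theorem \cite{Maker}. For the dimension formula for stationary measures of random maps, see \cite{HS, HJX, Muk, BRH}; our chain of radii is close to the one in \cite{Muk}. That positive entropy forces contraction is the idea of the invariance principle \cite{L86}.

Formulas like that of Lemma \ref{l: parts} are classical for harmonic measures of compact foliations, see for instance \cite{Yue}. Bakhtin and Mart\'{\i}nez \cite{BM} relate harmonic measures to another deterministic system, the geodesic and horocycle flows on the unit tangent bundle. In Nelson's language \cite{Nelson}, $-X$ is the current velocity of the stationary leafwise diffusion. Stationary gradient trajectories also appear in \cite{Drop}, for the harmonic measure of classical potential theory. We have not seen the flow of $X$ applied to harmonic currents.

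\vspace{0.2cm}

{\bf Notations.}

\vspace{2mm}

{\small
\begin{tabular}{ll}
$\D_t(r)$, $\D(r)$, $\D$ & open disc of centre $t$ and radius $r$; $\D(r) = \D_0(r)$; $\D = \D(1)$ \\
$C$, $\asymp$ & a constant depending only on the fixed data; equality up to $C^{\pm 1}$ \\
$\rho$, $g$ & logarithmic weight and complete hermitian metric on $S^*$ \\
$m$, $g_s$ & smooth hermitian metrics on $N_\FF$ and $T_\FF$ \\
$t_x$, $\nu_x$ & transversal coordinate centred at $x$, transversal measure \\
$h_\gamma$ & holonomy of a leafwise path $\gamma$ in these coordinates \\
$h^*\nu$ & the measure $A\mapsto \nu(h(A))$, for an injective map $h$ \\
$\eta$, $\beta$ & leafwise logarithmic derivatives of $m$ and of $\tau$ \\
$X$, $f^s$ & the vector field $\nabla\log\tau$ and its flow \\
$u^*$ & limit of the Birkhoff averages of $u \in L^1(\mu)$ under $f^1$
\end{tabular}

\vspace{2mm}

Metrics are written as norms. We take $dd^c = \frac{i}{\pi}\partial\overline\partial$, so that $2\pi\, dd^c u = \Delta u \cdot \vol$ on the leaves. The curvature form of a metric $\|\cdot\|$ is $\Theta = -dd^c\log\|e\|$, for a local holomorphic frame $e$.
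}

\part{Harmonic currents and holonomy}

\section{Metrics and foliation boxes}

\subsection{Three known results}\label{ss: quoted}

By Poincar\'e's theorem, each singular point $p$ has a neighbourhood with coordinates $w = (w_1,w_2)$, $|w|<2$, in which $T_\FF$ and $N_\FF^*$ are generated by
\[ V = \kappa_1 w_1\partial_{w_1} + \kappa_2 w_2\partial_{w_2} \quad\text{and}\quad \omega = \kappa_1 w_1\,dw_2 - \kappa_2 w_2\,dw_1 , \]
with $\kappa_1, \kappa_2 \in \C^*$. We take these neighbourhoods disjoint and set $B_p^* := \{0<|w|<1\}$. We shall use the following facts.
\begin{enumerate}
\item[(F1)] The metric $g_P$ is continuous on $S^*$ \cite{FS08}, and near each singular point $g_P \asymp |dw| / (|w|\log\frac{1}{|w|})$ along the leaves \cite[Proposition 3.3]{DNS14}.
\item[(F2)] The measure $\mu$ is finite, and $\log|w|$ is $\mu$-integrable on each $B_p^*$ \cite[Theorem 1.4]{N1}.
\item[(F3)] A Borel union of leaves has $\mu$-measure $0$ or $1$. This follows from the uniqueness of $T$ \cite[Theorem 1.1]{DNS22}, see \cite[Proposition 2.4]{N2}.
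\end{enumerate}
The references assume that $\FF$ is Brody hyperbolic and that $T$ gives no mass to invariant curves. Both properties hold when there is no foliated cycle, see \cite[Sections 1 and 2.1]{N2}. Recall also that $T$, being positive and $dd^c$-closed, gives no mass to points \cite{Skoda}.

\subsection{The weight $\rho$ and the metrics $g$, $g_s$, $m$}

We fix a smooth function $\rho\geq 1$ and a hermitian metric $g$ on $S^*$, as well as smooth hermitian metrics $g_s$ on $T_\FF$ and $m$ on $N_\FF$, such that on each $B_p^*$
\[ \rho = 2-\log|w| \ , \quad g = |dw|/|w| \ , \quad g_s(V) = 1 \ , \quad m = |\omega| . \]
The metric $g$ is complete, $d\rho$ is bounded for $g$, and the curvature forms $\Theta_{g_s}$, $\Theta_m$ vanish on $B_p^*$. By (F1) and (F2),
\begin{equation}\label{eq: rho}
g\asymp g_s\asymp \rho\, g_P \ \text{ along the leaves}, \qquad |\nabla\log\rho|\leq C , \qquad \rho\in L^1(\mu).
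\end{equation}

\subsection{A covering by homothetic boxes}\label{ss: boxes}

By a \emph{box} we mean a holomorphic foliation chart $(z,t):U\to\D\times\D$ which extends to a foliation chart onto $\D(2)\times\D(2)$. Cover the compact set $S\setminus\bigcup_p\{|w|<1/2\}$ by finitely many boxes. Cover each shell $\{1/4\leq|w|\leq 1/2\}$ by finitely many boxes whose extensions lie in $B_p^*$, and add their images under the maps $w\mapsto 2^{-k}w$, $k\geq 1$. We obtain a sequence of boxes $(U_i,z_i,t_i)$ covering $S^*$.

The map $w\mapsto 2^{-k}w$ preserves $\FF$ and $g$, multiplies $m$ by $4^{-k}$, and adds $k\log 2$ to $\rho$. So the following properties, which hold by compactness for the finitely many initial boxes and the compact sets that they cover, hold everywhere.
\begin{enumerate}
\item[(B1)] There is $\ell>0$ such that every $g$-ball $B(x,2\ell)$ lies in some $U_i$.
\item[(B2)] The differentials of the charts $(z_i,t_i)$ and of their inverses are bounded by $C$, for $g$ and the euclidean metric.
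\item[(B3)] On $U_i$ we have $m = e^{\varphi_i}|dt_i|$ with $|\varphi_i|\leq C\rho$ and $|d\varphi_i|_g\leq C$.
\end{enumerate}
Let $\tau_i$, $\nu_i$ describe $T$ in $U_i$, with $\tau_i$ Borel and $\tau_i(0,\cdot)=1$. As the chart extends, $\nu_i$ is a finite measure on $\D$, and Harnack's inequality on $\D(2)$ gives
\begin{equation}\label{eq: harnack}
1/3\leq\tau_i\leq 3 \ \text{ on } U_i .
\end{equation}

For $x\in S^*$, let $i=i(x)$ be the first index such that $B(x,2\ell)\subset U_i$. We set
\[ t_x := t_i-t_i(x) \ , \quad \varphi(x) := \varphi_i(x) \ , \quad \psi(x) := \log\tau_i(x) , \]
and we denote by $\nu_x$ the measure $\nu_i$ read in the coordinate $t_x$. The Borel functions $\varphi$ and $\psi$ are $\mu$-integrable, by (B3), \eqref{eq: rho} and \eqref{eq: harnack}.

\section{Holonomy maps}

For a piecewise smooth leafwise path $\gamma$ from $x$ to $y$, let $h_\gamma:(\C,0)\to(\C,0)$ be its holonomy germ in the coordinates $t_x$ and $t_y$.

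\subsection{Derivative and Radon--Nikodym derivative}

Each $U_i\cap U_j$ is a countable union of small boxes on which $t_j = h\circ t_i$, for an injective holomorphic \emph{transition map} $h$. Let us compare the two expressions of $m$, and then those of $T$, in such a box. We find $\log|h'|\circ t_i = \varphi_i-\varphi_j$ and, by uniqueness of disintegration,
\begin{equation}\label{eq: transition}
h^*\nu_j = J_h\,\nu_i \ , \quad\text{where } J_h\circ t_i = \tau_i/\tau_j \ \text{ on $\nu_i$-almost every plaque.}
\end{equation}
Thus the leafwise differentials of the $\varphi_i$ glue to a leafwise $1$-form $\eta$, and $|\eta|\leq C\rho$ by (B3) and \eqref{eq: rho}. Summing over a chain of boxes along $\gamma$, we get
\begin{equation}\label{eq: derivative}
\log|h_\gamma'(0)| = \int_\gamma\eta+\varphi(x)-\varphi(y) .
\end{equation}
The same computation applies to measures, once a null set of leaves is removed.

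\begin{lemma}\label{l: generic}
There is a Borel union of leaves $E$, with $\mu(E)=1$, such that:
\begin{enumerate}
\item the leafwise differentials of the $\log\tau_i$ glue on $E$ to a leafwise $1$-form $\beta$, and $|\beta|\leq 1$;
\item $\inf_{0<r\leq 1} r^{-2}\nu_x(\D(r))>0$ for every $x\in E$;
\item for every leafwise path $\gamma$ in $E$, from $x$ to $y$,
\begin{equation}\label{eq: jacobian}
\lim_{r\to 0}\ \log\frac{\nu_y(h_\gamma(\D(r)))}{\nu_x(\D(r))} = \int_\gamma\beta+\psi(x)-\psi(y) .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
The finite compositions of transition maps form a countable family $\mathcal H$, which represents all holonomy germs. If $h\in\mathcal H$ goes from the box $U_i$ to the box $U_j$, then $h^*\nu_j = J_h\nu_i$, where $J_h$ is the product of the successive densities \eqref{eq: transition}. Besicovitch's differentiation theorem \cite[Chapter 2]{Mattila} shows that for $\nu_i$-almost every $t$ (in the domain of $h$, for the second limit),
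\[ \lim_{r\to 0}\frac{r^2}{\nu_i(\D_t(r))}<\infty \quad\text{and}\quad \lim_{r\to 0}\frac{\nu_j(h(\D_t(r)))}{\nu_i(\D_t(r))} = J_h(t) . \]
In each box, the plaques on which one of these properties or \eqref{eq: transition} fails lie in a Borel null set. The elements of $\mathcal H$ send Borel null sets to Borel null sets, so the leaves through these sets form a Borel set of $\mu$-measure zero. Let $E$ be its complement. Item (2) follows from the first limit. The forms glue by \eqref{eq: transition}, and \eqref{eq: jacobian} is obtained in the same way as \eqref{eq: derivative}.

Finally, pull $\beta$ back by a uniformization $\D\to L$ of a leaf $L\subset E$, sending $0$ to a given point. We get $d\log u$, with $u$ positive and harmonic on $\D$. By Harnack's inequality the euclidean norm of $d\log u$ at $0$ is at most $2$. Since $g_P = 2|dz|$ at $0$, this means that $|\beta|\leq 1$.
\end{proof}

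\subsection{Paths of length at most one}

We say that $h_\gamma$ is \emph{$R$-bounded} if it extends to an injective holomorphic map on $\D(e^{-R})$ which satisfies, on that disc,
\[ e^{-R}\leq|h_\gamma'|\leq e^R \quad\text{and}\quad e^{-R}\nu_x\leq h_\gamma^*\nu_y\leq e^R\nu_x . \]
Such a map sends $\D(e^{-R-R'})$ into $\D(e^{-R'})$. Hence the constants $R$ add up when paths are concatenated.

\begin{lemma}\label{l: holonomy}
There is $C_0>0$ such that $h_\gamma$ is $C_0\rho(x)$-bounded whenever $\gamma$ starts at $x$ and has $g_P$-length at most $1$.
\end{lemma}

\begin{proof}
By \eqref{eq: rho}, we have $\rho\leq C\rho(x)$ on $\gamma$, so that $\gamma$ is a concatenation of $O(\rho(x))$ paths of $g$-length less than $\ell$. It is thus enough to show that $h_\gamma$ is $C$-bounded when $\gamma$, from $x$ to $y$, has $g$-length less than $\ell$.

In that case $\gamma\subset B(x,\ell)\subset U_i\cap U_j$, where $i=i(x)$ and $j=i(y)$. By (B2) there is a uniform $c>0$ such that $B(x,\ell)$ contains the whole disc $\Sigma := \{z_i=z_i(x),\ |t_x|<c\}$. The restriction of $t_y$ to $\Sigma$, as a function of $t_x$, extends $h_\gamma$. By (B2) again, $|h_\gamma'| = |dt_j|_g/|dt_i|_g\asymp 1$. Cauchy's estimate then bounds $h_\gamma''$ on $\D(c/2)$, so $h_\gamma$ is injective once $c$ is decreased by a uniform factor. Lastly, the two expressions of $T_{|\Sigma}$ give $\tau_i\,\nu_x = \tau_j\, h_\gamma^*\nu_y$, and $1/9\leq\tau_i/\tau_j\leq 9$ by \eqref{eq: harnack}.
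\end{proof}

\part{The gradient flow}

\section{Invariance of the measure $\mu$}

Let $X$ be the leafwise vector field on $E$ dual to $\beta$ for $g_P$, so that $X=\nabla\log\tau_i$ in $U_i$. It is Borel, smooth on each leaf, and $|X|\leq 1$. The leaves being complete, $X$ generates a Borel flow $(f^s)_{s\in\R}$ on $E$.

\begin{proposition}\label{p: invariance}
The flow $(f^s)$ preserves $\mu$.
\end{proposition}

\begin{proof}
In $U_i$, the measure $\mu$ is the integral with respect to $\nu_i$ of the measures $\tau_i\,\vol$ on the plaques. Since $\dive(\tau_iX)=\Delta\tau_i=0$, Liouville's theorem shows that the local flow on each plaque of $E$ preserves $\tau_i\,\vol$. Hence $\mu(f^sA)=\mu(A)$ for every Borel set $A\subset E$ whose orbits stay in $U_i$ between the times $0$ and $s$.

For any $x\in E$, there are an integer $n$ and boxes $U_{i_1},\dots,U_{i_n}$ which contain the $n$ successive pieces, of duration $s/n$, of the orbit from $x$ to $f^sx$. Split an arbitrary Borel set $A \subset E$ into countably many Borel sets on which $(n,i_1,\dots,i_n)$ can be taken constant, and apply the first case $n$ times to each of them.
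\end{proof}

Let $f:=f^1$ and let $\gamma_x$ be the path $s\in[0,1]\mapsto f^sx$, whose $g_P$-length is at most $1$. If $\alpha$ is a Borel leafwise $1$-form with $|\alpha|\in L^1(\mu)$, then Proposition \ref{p: invariance} and Fubini's theorem give
\begin{equation}\label{eq: fubini}
\int\Big(\int_{\gamma_x}\alpha\Big)\,d\mu(x) = \int\alpha(X)\,d\mu .
\end{equation}

\section{Dynamical entropy $h_D$ and Lyapunov exponent $\lambda$}

\subsection{Integration by parts}

\begin{lemma}\label{l: parts}
Let $\alpha$ be a Borel leafwise $1$-form, smooth on each leaf, such that $|\alpha|$ and $\dive\alpha$ belong to $L^1(\mu)$. Then
\[ \int\dive\alpha\ d\mu = -\int\alpha(X)\,d\mu . \]
\end{lemma}

\begin{proof}
Let $\chi$ be a smooth function with compact support in $U_i$. The function
\[ \dive(\tau_i\chi\alpha) = \tau_i\big(\chi\dive\alpha+\chi\,\alpha(X)+\alpha(\nabla\chi)\big) \]
has integral zero on each plaque of $E$. Therefore
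\[ \int\chi\,\big(\dive\alpha+\alpha(X)\big)\,d\mu = -\int\alpha(\nabla\chi)\,d\mu , \]
and a partition of unity extends this to all $\chi\in C_c^\infty(S^*)$. Take $\chi_n := \chi_0(\rho/n)$, where $\chi_0\in C_c^\infty(\R)$ equals $1$ near $0$. Pointwise, $\chi_n\to 1$ and $\nabla\chi_n\to 0$. Moreover $|\nabla\chi_n| = \frac{\rho}{n}\,|\chi_0'(\frac{\rho}{n})|\,|\nabla\log\rho|$ is uniformly bounded, by \eqref{eq: rho}. We conclude by dominated convergence.
\end{proof}

\subsection{Mean expansion rates}

\begin{proposition}\label{p: means}
We have $\int\beta(X)\,d\mu = h_D>0$ and $\int\eta(X)\,d\mu = -\lambda$.
\end{proposition}

\begin{proof}
The first equality is the definition of $h_D$, since $\beta(X)=|\nabla\log\tau|^2$. If $h_D$ were zero, $\tau$ would be constant on almost every plaque, and $T$ would be closed on $S^*$. A closed positive current of finite mass remains closed when extended by zero across a finite set \cite{Skoda}, so $T$ would be a foliated cycle. Hence $h_D>0$.

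Now write $g_s=e^\xi g_P$. Since $g_P$ has curvature $-1$, we have along the leaves
\[ -2\pi\,\Theta_m = \dive\eta\cdot\vol \quad\text{and}\quad -2\pi\,\Theta_{g_s} = (1+\Delta\xi)\,\vol . \]
Both forms are smooth and vanish near the singular points, so $\dive\eta$ and $\Delta\xi$ are bounded. As $|\eta|\leq C\rho \in L^1(\mu)$, Lemma \ref{l: parts} gives
\[ 2\pi\ T\cdot N_\FF = -\int\dive\eta\ d\mu = \int\eta(X)\,d\mu . \]

It remains to see that $2\pi\,T\cdot T_\FF=-1$, in other words that $\int\Delta\xi\,d\mu=0$. By \eqref{eq: rho} we have $\xi=\log\rho+O(1)$. So $\xi \in L^1(\mu)$, and the oscillation of $\xi$ on the unit balls $B$ of the universal covers of the leaves is uniformly bounded. At the centre of such a ball, the gradient estimate for Poisson's equation \cite[Section 3.4]{GT} reads $|d\xi|\leq C(\operatorname{osc}_B\xi+\sup_B|\Delta\xi|)$. Thus $|d\xi|$ is bounded, and Lemma \ref{l: parts} and \eqref{eq: fubini} yield
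\[ \int\Delta\xi\,d\mu = -\int d\xi(X)\,d\mu = -\int(\xi\circ f-\xi)\,d\mu = 0 . \qedhere \]
\end{proof}

\part{Dimension of transversal measures}

\section{Pointwise dimensions along the orbits}

\subsection{Pointwise dimensions}\label{ss: dimensions}

For $x\in E$ we set
\[ \ld(x) := \liminf_{r\to 0}\frac{\log\nu_x(\D(r))}{\log r} \ , \qquad \ud(x) := \limsup_{r\to 0}\frac{\log\nu_x(\D(r))}{\log r} . \]
These Borel functions take their values in $[0,2]$, by Lemma \ref{l: generic}(2). Pointwise dimensions are not affected by a holomorphic change of coordinate, nor by a density bounded away from $0$ and $\infty$. By \eqref{eq: harnack}, the numbers $\ld(x)$ and $\ud(x)$ are therefore the lower and upper dimensions at $x$ of $T_{|\Sigma}$, for \emph{every} transversal $\Sigma$ through $x$. They are also those of $\nu_i$ at $t_i(x)$, for every box $U_i$ containing $x$. In particular $\ld$ and $\ud$ are constant on plaques, hence on leaves. By (F3), they are constant $\mu$-almost everywhere.

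\subsection{Comparison of the two rates}

For $x\in E$, let $h_x := h_{\gamma_x}$ and $R(x) := C_0\rho(x)$, and define
\[ a(x) := \log|h_x'(0)| \ , \qquad b(x) := \lim_{r\to 0}\ \log\frac{\nu_{fx}(h_x(\D(r)))}{\nu_x(\D(r))} . \]
By Lemma \ref{l: holonomy} the map $h_x$ is $R(x)$-bounded, so that $|a|,|b|\leq R\in L^1(\mu)$. For $u \in L^1(\mu)$, Birkhoff's theorem provides the almost sure limit $u^* := \lim\frac1n\sum_{k<n}u\circ f^k$. It has the same integral as $u$, and it is unchanged if $f$ is replaced by $f^{-1}$.

\begin{proposition}\label{p: orbit}
We have $\ld\,a^* = \ud\,a^* = b^*$ at $\mu$-almost every point.
\end{proposition}

\begin{proof}
We prove this almost everywhere on $\{a^*\geq 0\}$. The argument applies word for word to the flow of $-X$. By \eqref{eq: derivative} and \eqref{eq: jacobian}, reversing the flow turns $(a,b)$ into $(-a\circ f^{-1},-b\circ f^{-1})$, hence $(a^*,b^*)$ into $(-a^*,-b^*)$. So the set $\{a^*\leq 0\}$ is covered as well.

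\vspace{0.1cm}

\emph{Choice of a generic point.} For $r>0$, consider the error term
\[ \theta_r(x) := \sup\left\{ \left|\log\frac{\nu_{fx}(h_x(\D(s)))}{\nu_x(\D(s))}-b(x)\right| \ : \ 0<s\leq\min(r,e^{-R(x)}) \right\} . \]
It is at most $2R(x)$, and it decreases to $0$ as $r$ decreases to $0$. By dominated convergence, $\int\theta_{1/q}^*\,d\mu = \int\theta_{1/q}\,d\mu\to 0$ as the integer $q$ tends to infinity. So the decreasing sequence $\theta^*_{1/q}$ tends to $0$ almost everywhere.

By Lemma \ref{l: generic}(2), $E$ is the union of the sets
\[ Y_K := \{y\in E \ : \ r^2/K\leq\nu_y(\D(r))\leq K \ \text{ for all } 0<r\leq 1\} \ , \quad K = 1, 2, \dots \]
Almost every point of $Y_K$ returns to $Y_K$ with positive frequency.

We may thus fix a point $x$ at which the Birkhoff averages of $a$, $b$, $R$ and of all the $\theta_{1/q}$ converge, such that $\theta^*_{1/q}(x)\to 0$, and whose orbit $x_k := f^kx$ visits some $Y_K$ with positive frequency. We write $a^*,b^*$ for the values at $x$ and assume that $a^*\geq 0$. Let $\epsilon>0$. Since $\theta_{e^{-\epsilon n}}\leq\theta_{1/q}$ for each $q$ and all large $n$,
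\begin{equation}\label{eq: errors}
\sum_{k<n}\theta_{e^{-\epsilon n}}(x_k) = o(n) .
\end{equation}

\vspace{0.1cm}

\emph{Two chains of discs.} Koebe's theorem provides $c_\epsilon\in(0,1)$ such that, for every $y\in E$ and every $r\leq c_\epsilon e^{-R(y)}$,
\begin{equation}\label{eq: koebe}
\D(e^{a(y)-\epsilon}r)\subset h_y(\D(r))\subset\D(e^{a(y)+\epsilon}r) .
\end{equation}
Given $n$, we define radii $r_k^\pm$, for $0\leq k\leq n$, by
\[ r_0^\pm = s_n := e^{-n(a^*+3\epsilon)} \ , \qquad r_{k+1}^\pm := e^{a(x_k)\pm\epsilon}\,r_k^\pm . \]
Uniformly in $0\leq k\leq n$, the convergence of the Birkhoff averages gives $\sum_{j<k}a(x_j)=ka^*+o(n)$ and $R(x_k)=o(n)$. As $a^*\geq 0$, we have for $n$ large
\[ r_k^\pm\leq e^{-\epsilon n}\leq c_\epsilon e^{-R(x_k)} \ \text{ for all } 0 \leq k\leq n \ , \quad\text{and}\quad r_n^-\geq e^{-5\epsilon n} . \]
So \eqref{eq: koebe} applies at each step. With $\theta := \theta_{e^{-\epsilon n}}$, we get for $k<n$
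\begin{align*}
\nu_{x_{k+1}}(\D(r_{k+1}^-)) &\leq e^{b(x_k)+\theta(x_k)}\,\nu_{x_k}(\D(r_k^-)) , \\
\nu_{x_{k+1}}(\D(r_{k+1}^+)) &\geq e^{b(x_k)-\theta(x_k)}\,\nu_{x_k}(\D(r_k^+)) .
\end{align*}
Multiplying these inequalities and using \eqref{eq: errors}, we obtain
\[ e^{-nb^*-o(n)}\,\nu_{x_n}(\D(e^{-5\epsilon n})) \leq \nu_x(\D(s_n)) \leq e^{-nb^*+o(n)}\,\nu_{x_n}(\D) . \]

\vspace{0.1cm}

\emph{Conclusion.} Let $n_1<n_2<\cdots$ be the times $n$ at which $x_n\in Y_K$. At these times,
\[ e^{-n(b^*+10\epsilon)-o(n)} \leq \nu_x(\D(s_n)) \leq e^{-nb^*+o(n)} . \]
The visits have positive frequency, so $n_{j+1}/n_j\to 1$. Thus $s_{n_j}\to 0$ and $\log s_{n_{j+1}}/\log s_{n_j}\to 1$. Since $\nu_x(\D(r))$ is monotone in $r$, both $\ld(x)$ and $\ud(x)$ can be computed along the radii $s_{n_j}$. This gives
\[ b^* \leq (a^*+3\epsilon)\,\ld(x) \leq (a^*+3\epsilon)\,\ud(x) \leq b^*+10\epsilon . \]
As $\ud(x)\leq 2$, it remains to let $\epsilon$ tend to $0$.
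\end{proof}

\section{The dimension formula (proof of Theorem \ref{thm})}

Apply \eqref{eq: derivative} and \eqref{eq: jacobian} to $\gamma_x$ and integrate with respect to $\mu$. The terms in $\varphi$ and $\psi$ cancel, because these functions are integrable and $f$ preserves $\mu$. By \eqref{eq: fubini} and Proposition \ref{p: means},
\[ \int a\,d\mu = -\lambda \quad\text{and}\quad \int b\,d\mu = h_D>0 . \]
The functions $\ld$ and $\ud$ are almost everywhere equal to constants in $[0,2]$, so integrating Proposition \ref{p: orbit} yields
\[ -\lambda\,\ld = -\lambda\,\ud = h_D . \]
Hence $\lambda<0$, and $\ld=\ud=h_D/|\lambda|$ on a Borel union of leaves of full $\mu$-measure. This set contains $\nu_i$-almost every plaque of each box $U_i$, so it has full $T_{|\Sigma}$-measure in every transversal $\Sigma$. By Section \ref{ss: dimensions}, the limit in Theorem \ref{thm} holds at each of its points in $\Sigma$. Finally, a measure whose pointwise dimension exists and is almost everywhere constant has this constant as its Hausdorff dimension \cite{Young}. \hfill $\square$

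\end{document}
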